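\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\osM}{\overline{\mathscr{M}}}
\newcommand{\ofM}{\overline{\mathfrak{M}}}
\newcommand{\K}{\mathrm{K}}
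\newcommand{\GIT}{\mathrm{GIT}}
\newcommand{\hvol}{\widehat{\mathrm{vol}}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Newt}{Newt}

\title{A short proof of the K-moduli wall crossing for quartic K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ascher, DeVleming and Liu factored the period map of quartic surfaces through the K-moduli spaces of the pairs $(\bP^3,cS)$, $0<c<1$. We give a short proof of their theorem. A local volume bound forces every threefold that occurs to be Gorenstein, and such a threefold can be rebuilt from an anticanonical K3 surface. The nine walls then come from two weight computations and one lattice triangle. We use neither the GIT classification of quartics, nor the wall crossing for curves on quadrics, nor any obstruction calculation.
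\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The moduli space $\sF$ of polarized K3 surfaces of degree four has two classical projective models. One is the Baily--Borel compactification $\sF^*$, and the other is the GIT quotient $\ofM^{\GIT}$ of quartic surfaces. The period map between them is birational, but it is far from being a morphism. Building on work of Shah \cite{Sha81} and Looijenga \cite{Loo03}, Laza and O'Grady \cite{LO19,LO18} predicted how it decomposes into flips and divisorial contractions.

Ascher, DeVleming and Liu \cite{ADL23} obtained such a decomposition from K-stability. Their proof follows each GIT polystable quartic through the walls. In this paper we give a shorter proof, in which these quartics never have to be listed.

To state the theorem, let $\lambda$ be the Hodge $\bQ$-line bundle on $\sF$, and let $H_h,H_u\subset\sF$ be the hyperelliptic and unigonal divisors. Write $\widehat{\sF}\to\sF^*$ for Looijenga's $\bQ$-Cartierization of these divisors, and $\osM^{\GIT}$ for the stack of semistable quartics. Let $Q\subset\bP^3$ be a smooth quadric and $T\subset\bP^3$ the tangent developable of a twisted cubic. For rational $c\in(0,1)$, let $\osM^{\K}_c$ be the stack of K-semistable pairs that have a $\bQ$-Gorenstein smoothing to $\bP^3$ with $c$ times a quartic. As in \cite{ADL23}, it carries the reduced structure. Its good moduli space is $\ofM^{\K}_c$.

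\begin{thm}[{\cite[Theorem 1.1]{ADL23}}]\label{thm:main}
Let $c\in(0,1)$ be rational, and put $\Delta^{\K}=\frac14H_h+\frac98H_u$.
\begin{enumerate}
\item If $c<\frac13$, then $\osM^{\K}_c\cong\osM^{\GIT}$ and $\ofM^{\K}_c\cong\ofM^{\GIT}$.
\item The ring $R(\sF,c\lambda+(1-c)\Delta^{\K})$ is finitely generated and its $\Proj$ is $\ofM^{\K}_c$. The log CM line bundle is a positive multiple of $\cO(1)$.
\item If $0<\epsilon\ll1$, then $\ofM^{\K}_{1-\epsilon}\cong\widehat{\sF}$. On this space the Hodge bundle is semiample, with ample model $\sF^*$.
\item The walls are exactly
\[
\tfrac13,\quad\tfrac12,\quad\tfrac35,\quad\tfrac23,\quad\tfrac9{13},\quad\tfrac57,\quad\tfrac34,\quad\tfrac79,\quad\tfrac9{11}.
\]
Decreasing $c$ through $\frac9{13}$ is a divisorial contraction of the strict transform of $H_u$ to $[T]$. Decreasing $c$ through $\frac13$ is a divisorial contraction of the strict transform of $H_h$ to $[2Q]$. The other seven wall crossings are flips.
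\end{enumerate}
\end{thm}

The proof also shows that $\osM^{\K}_c$ is smooth, and it classifies the Gorenstein canonical degenerations of $\bP^3$. We do not revisit the further results of \cite{ADL23}, such as the matching of the flipping loci with the strata of Shah and Laza--O'Grady.

\subsection*{Sketch of proof}
Let $L$ be the limit of the hyperplane class on a K-semistable pair $(X,cS)$. At a point where $(X,S)$ is not log canonical and $L$ has Cartier index $r$, we show that
\[
27(1-c)^3\le\hvol(x,X,cS)\le 36(1-c)^3/r .
\]
Hence $r=1$. A pair that causes a wall has a $\bG_m$-action scaling its logarithmic volume form, and this lets us treat the remaining points of $S$. So $X$ is Gorenstein for every $c$ (Section \ref{sec:gor}).

A Gorenstein $X$ contains an anticanonical K3 surface. The graded ring of this surface determines that of $X$, which leaves four threefolds. Zariski's main theorem then identifies a stack of such pairs with the smooth stack of K3 surfaces, and smoothness of $\osM^{\K}_c$ follows. The threefold containing the unigonal surfaces comes, together with its smoothing, from the syzygy among the covariants of a binary cubic (Section \ref{sec:four}).

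It remains to compute Futaki invariants on three explicit threefolds (Section \ref{sec:walls}). Two of these invariants also give the coefficients $\frac14$ and $\frac98$, and the theorem follows (Section \ref{sec:proof}).

\subsection*{Prior and related works}
The proof in \cite{ADL23} relies on the GIT classifications of quartics \cite{Sha81} and of Weierstrass fibrations, on the variation of GIT for $(2,4)$ complete intersections \cite{LO21} and its comparison with K-moduli \cite{ADL23b}, and on a divisor class relation from \cite{LO19}. It also needs a cone construction, equivariant K-stability, and the deformation theory of three singular threefolds. None of these is used here. Our inputs are the general theory of K-moduli, standard singularity theory, and classical facts on K3 surfaces. We use no result of \cite{ADL23}. Two easy lemmas from there are reproved (Lemmas \ref{lem:L} and \ref{lem:stable}), and our deduction of (3) from (2) is theirs.

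Bounding Cartier indices by local volumes is an established method \cite{LX19,ADL24}. Liu and Zhao \cite{LZ24} combine it with anticanonical K3 surfaces. The point of Proposition \ref{prop:local} is that its bound has the same dependence on $c$ as the global volume. H\"oring and Peternell \cite{HP24} classified the canonical degenerations of $\bP^3$ by birational methods, and the splitting of $|L|$ into a pencil and a fixed part appears in their work. Kaloghiros, Liu, Petracci and Zhao \cite{KLPZ26} proved smoothness of the K-moduli stack of the threefolds $V_{22}$ through an open immersion into a moduli stack of K3 surfaces. Theorem \ref{thm:smooth} has the same strategy. Our degeneration to the unigonal threefold is a case of Popov's horospherical contraction \cite{Pop87}. The curves with $\bG_m$-action behind Section \ref{sec:newton} first appeared as the critical orbits of \cite{LO21}.

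\section{Preliminaries on K-moduli and K3 surfaces}

We work over $\bC$ and follow \cite{KM98}. Coefficients are rational, and $0<\epsilon\ll1$. Smooth points count as du Val. An open subset is \emph{big} if its complement has codimension at least two.

\subsection{K-moduli and wall crossing}
In this paper a \emph{pair} $(X,S)$ is the central fiber of a $\bQ$-Gorenstein family $(\cX,\cS)\to B$ over a smooth pointed curve. Here $X$ is a klt Fano threefold, and every other fiber is $\bP^3$ with a smooth quartic. The pair is \emph{$c$-(semi)stable} if $(X,cS)$ is K-(semi)stable.

By the valuative criterion \cite{Fuj19,Li17,BX19}, a pair is $c$-semistable (resp.\ $c$-stable) if and only if
\[
\beta_c(v)=A_X(v)-c\,v(S)-(1-c)S_X(v)
\]
is nonnegative (resp.\ positive) for all divisorial valuations $v$. Here $A_X$ is the log discrepancy and $S_X$ is the expected vanishing order of $-K_X$. Note that $\beta_c$ is affine in $c$. We also write $\beta_c$ for the Futaki invariant of a test configuration. K-semistability is an open condition \cite{BLX22}. A normal test configuration of a $c$-semistable pair with $\beta_c=0$ has $c$-semistable central fiber \cite[Lemma 3.1]{LWX21}.

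On the base of a family of pairs, let $\lambda$ be the Hodge bundle, with fiber $H^0(X,K_X+S)$. Let $\lambda_0$ be $4^{-4}$ times the CM line bundle of the underlying family of threefolds. The log CM line bundle equals $4^4(1-c)^3\lambda_c$, where
\[
\lambda_c=c\lambda+(1-c)\lambda_0
\]
\cite[Proposition 2.25]{ADL24}. For a special test configuration, $\beta_c$ is the degree of $\lambda_c$ on its compactification over $\bP^1$. Up to sign, this is the weight of $\bG_m$ on the fiber of $\lambda_c$ at the origin.

\begin{thm}[{\cite[Theorems 1.1, 1.2 and Section 3]{ADL24}, \cite{BX19,XZ20}}]\label{thm:Kmod}\leavevmode
\begin{enumerate}
\item The stack $\osM^{\K}_c$ is of finite type, and $\lambda_c$ descends to an ample class on the projective scheme $\ofM^{\K}_c$. An open substack consisting of $c$-stable pairs is saturated, separated and Deligne--Mumford.
\item The stack $\osM^{\K}_c$ changes only at finitely many rational numbers, the \emph{walls}. At a wall there are open immersions $\osM^{\K}_{c\pm\epsilon}\subset\osM^{\K}_c$. They induce projective morphisms $\phi^\pm:\ofM^{\K}_{c\pm\epsilon}\to\ofM^{\K}_c$.
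\item \'Etale locally on $\ofM^{\K}_c$, the stack $\osM^{\K}_c$ is the quotient of an affine scheme by a reductive group, and $\osM^{\K}_{c\pm\epsilon}$ is the semistable locus of $\lambda_{c\pm\epsilon}$.
\end{enumerate}
\end{thm}

\begin{defn}
A $c$-semistable pair is \emph{critical at $c$} if it has a $\bG_m$-action for which the affine function $t\mapsto\beta_t$ is not identically zero.
\end{defn}

Such an action has $\beta_c=0$, so $\beta_0\ne0$ and $\beta_1\neq0$. Thus $X\not\cong\bP^3$, and $\bG_m$ acts nontrivially on $H^0(X,K_X+S)$. Theorem \ref{thm:Kmod}(3) and the Hilbert--Mumford criterion give the following.

\begin{cor}\label{cor:critical}
A pair in $\osM^{\K}_c\setminus\osM^{\K}_{c\pm\epsilon}$ has a special test configuration with $\beta_{c\pm\epsilon}<0$ whose central fiber is critical at $c$.
\end{cor}

If a pair is semistable for some coefficient, let $c^-=c^-(X,S)\in[0,1)$ be the least such coefficient. The only K-semistable Fano threefold of volume $64$ is $\bP^3$ \cite{Liu18}. So either $c^-=0$ and $X\cong\bP^3$, or $c^-$ is a wall and the pair degenerates to one that is critical at $c^-$.

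\subsection{Local volumes}
The local volume $\hvol(x,X,D)$ of a klt threefold germ is the infimum of $A_{X,D}(v)^3\,\mathrm{vol}(v)$ over the valuations centered at $x$. We use three properties.
\begin{itemize}
\item[(V1)] A $c$-semistable pair has $\hvol(x,X,cS)\ge(\frac34)^3(-K_X-cS)^3=27(1-c)^3$ at every point \cite[Proposition 4.6]{LL19}.
\item[(V2)] A crepant Galois cover of germs of degree $r$ multiplies the local volume by $r$ \cite[Theorem 1.3]{XZ21}.
\item[(V3)] For every $\mathfrak m_x$-primary ideal $\fa$ we have $\hvol(x,X,D)\le\lct(X,D;\fa)^3\,\mathrm{mult}(\fa)$ \cite{Liu18}.
\end{itemize}

\subsection{K3 surfaces of degree four}\label{sec:K3}
K3 surfaces with du Val singularities and a polarization $L$ of degree four form a smooth, separated, irreducible Deligne--Mumford stack $\cF$ with coarse space $\sF$ \cite{Huy16}. By Mayer and Saint-Donat \cite{May72,SD74}, each $(S,L)$ is of exactly one of three types.
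\begin{itemize}
\item \emph{Quartic:} $R(S,L)=\bC[x_0,\dots,x_3]/(f)$.
\item \emph{Hyperelliptic:} $R(S,L)=\bC[x_0,\dots,x_3,z]/(q,z^2-g)$. Here $\deg z=2$, the quadric $q(x)$ has rank $3$ or $4$, and $g(x)$ is a quartic.
\item \emph{Unigonal:} $S$ is a Weierstrass fibration over $\bP^1$ with fiber $E$ and a section $\Sigma$ in the smooth locus, and $L=3E+\Sigma$. We have
\[
\bigoplus_{k,n}H^0(S,kL-nE)=\bC[u,v,e,y,z]/(z^2-y^3-Ae^4y-Be^6).
\]
Here $u,v$ span $H^0(E)$, while $e,y,z$ are sections of $L-3E$, $2L-2E$, $3L-3E$. The forms $A(u,v)$ and $B(u,v)$ have degrees $8$ and $12$.
\end{itemize}
The last two types make up the disjoint prime divisors $H_h$ and $H_u$ \cite[Lemma 1.7.3]{LO19}. A general point of either has stabilizer $\mathbb Z/2$, so $\cF\to\sF$ is ramified to order two along both.

Looijenga's space $\widehat\sF$ is normal, and $\widehat{\sF}\to\sF^*$ is a small projective morphism for which $H_h+H_u$ is $\bQ$-Cartier and relatively ample. Equivalently, $\widehat\sF=\Proj R(\sF,\lambda+\delta(H_h+H_u))$ for $0<\delta\ll1$ \cite{Loo03,LO18}.

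\section{K-semistable limits are Gorenstein}\label{sec:gor}

\subsection{The limit of the hyperplane class}
Let $(\cX,\cS)\to B$ be a smoothing of a pair. By Tsen's theorem we may shrink $B$ so that $\cX\setminus X\cong\bP^3\times(B\setminus0)$. Let $\cL$ be the closure of a hyperplane, and put $L=\cL|_X$.

\begin{lem}\label{lem:L}
We have $S\sim-K_X\sim4L$. For all $k$, the sheaf $\cO_{\cX}(k\cL)$ is Cohen--Macaulay with restriction $\cO_X(kL)$, and $H^1(X,kL)=0$. For $k\ge0$ we have $h^0(X,kL)=\binom{k+3}3$.
\end{lem}

\begin{proof}
We may assume that the prime divisor $X$ is principal. Then $\cS\sim-K_{\cX}\sim4\cL$, and in particular $\cL$ is $\bQ$-Cartier. Since $\cX$ is klt, $\cO_{\cX}(k\cL)$ is Cohen--Macaulay \cite[Corollary 5.25]{KM98}, so its restriction is reflexive. The rest follows from Kawamata--Viehweg vanishing, Serre duality and flatness.
\end{proof}

\begin{lem}\label{lem:purity}
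Suppose that $x\in S$ is a hypersurface singularity and that $L$ is Cartier at all nearby points of $S\setminus x$. Then $L$ is Cartier at $x$.
\end{lem}

\begin{proof}
Let $r$ be the index of $\cL$ at $x$. The index one cover of the analytic germ $(x\in\cX)$ is Cohen--Macaulay and has a single point over $x$. The pullback of $\cS$ is a Cartier divisor on it, so it stays connected when that point is removed. We obtain a connected \'etale cover of degree $r$ of the punctured germ $\cS\setminus x$. But $\cS$ is a three-dimensional hypersurface germ, so its link is simply connected \cite[Theorem 5.2]{Mil68}. Hence $r=1$.
\end{proof}

\subsection{A local volume estimate}

\begin{prop}\label{prop:local}
Let $x\in X$ be a Gorenstein canonical threefold germ and $S$ an effective Cartier divisor. If $(X,cS)$ is klt and $(X,S)$ is not lc at $x$, then $\hvol(x,X,cS)\le36(1-c)^3$.
\end{prop}

\begin{proof}
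Let $Y\to X$ be a crepant terminalization and $S_Y$ the pullback of $S$. Choose a point $y$ over $x$ at which $(Y,S_Y)$ is not lc. A valuation centered at $y$ has the same log discrepancy for $(X,cS)$ and $(Y,cS_Y)$. Its volume on $\cO_{X,x}\subset\cO_{Y,y}$ is at most its volume on $\cO_{Y,y}$. So we may replace $X$ by $Y$. Gorenstein terminal singularities are hypersurfaces, so now $X=(F=0)\subset(\bC^4,0)$ and $S=(F=G=0)$.

We claim that in suitable coordinates $F$ and $G$ both have weighted order at least $d=\frac12\sum d_i$, for one of the weight vectors
\begin{equation}\label{eq:weights}
(d_1,\dots,d_4)=(1,1,1,1),\quad(1,1,1,3),\quad(1,1,2,4),\quad(1,2,3,6).
\end{equation}
If neither has a linear term, take the first. Otherwise we can write $(F,G)=(x_4,f(x_1,x_2,x_3))$. By inversion of adjunction \cite{Kaw07}, the germ $(f=0)$ is not du Val, double normal crossing ($A_\infty$), or a pinch point ($D_\infty$). We follow the usual reduction \cite[Section 4.2]{KM98}. If $f$ has multiplicity at least $3$, take the second vector. Otherwise $f=x_3^2+f_1(x_1,x_2)$, and if $f_1$ has multiplicity at least $4$, take the third. As the types $A_n$ and $D_n$ with $n\le\infty$ are excluded, the remaining case is $f_1=x_2^3+a(x_1)x_2+b(x_1)$ with cubic part $x_2^3$. As $E_6,E_7,E_8$ are excluded, $a$ and $b$ have orders at least $4$ and $6$, and the fourth vector works. This proves the claim.

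Let $m\ge d$ be the weighted order of $F$, and let $\fa\subset\cO_X$ be generated by the $x_i^{d/d_i}$. Then $\mathrm{mult}(\fa)=d^3m/\prod d_i$. If $(X,cS+t\fa)$ is klt, then $(\bC^4,X+c(G=0)+t\fa)$ is plt near $0$. The weighted blow-up then gives $2d-m-cd-td>0$. Hence
\[
d\cdot\lct(X,cS;\fa)\le2d-m-cd\le(1-c)(2d-m).
\]
Since $0<2d-m\le d$ and $(2d-m)m\le d^2$, (V3) gives
\[
\hvol(x,X,cS)\le(1-c)^3\,\frac{(2d-m)^3m}{\prod d_i}\le(1-c)^3\,\frac{d^4}{\prod d_i}.
\]
For the vectors \eqref{eq:weights}, the last fraction equals $16$, $27$, $32$ and $36$.
\end{proof}

\subsection{Critical pairs}

\begin{thm}\label{thm:gor}
If $(X,S)$ is critical, then $L$ is Cartier along $S$. Consequently $X$ is Gorenstein for every pair in every $\osM^{\K}_c$.
\end{thm}

\begin{proof}
Let $(X,S)$ be critical at $c$, and let $N\subset X$ be the closed set where $L$ is not Cartier.

\emph{Step 1: $(X,S)$ is lc along $N$.} Suppose it is not lc at $x$, and let $r$ be the index of $L$ there. The index one cover is Gorenstein canonical, and $S$ pulls back to a Cartier divisor. By (V1), (V2) and Proposition \ref{prop:local} we get $27r\le36$, so $r=1$.

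\emph{Step 2: $N$ contains no lc center of $(X,S)$.} Let $\Omega$ be a rational $3$-form with divisor $-S$. If $Z\subset N$ is an lc center, then some $\bG_m$-equivariant log resolution carries a divisor $W$ over $Z$ along which $\Omega$ has a simple pole. By Step 1 all poles of $\Omega$ near $W$ are simple. So the residue of $\Omega$ is a nonzero $2$-form on the projective surface $W$, with logarithmic poles along an invariant normal crossing curve $C$. Such forms inject into $H^2(W\setminus C,\bC)$ \cite[Section 3.2]{Del71}, on which a connected group acts trivially. Thus $\Omega$ is $\bG_m$-invariant, which is false for a critical pair.

\emph{Step 3: $N\cap S=\emptyset$.} Since $K_X+S\sim0$, log discrepancies of $(X,S)$ are integers. By Steps 1 and 2 they are at least $1$ for divisors with center in $N$. For divisors with center in $N\cap S$, the log discrepancy of $X$ therefore exceeds $1$. So $X$ would be terminal, hence smooth, at the generic point of any curve in $N\cap S$. It follows that $N\cap S$ is finite.

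Let $x\in N\cap S$. By Lemma \ref{lem:L} and adjunction, $S$ is Cohen--Macaulay with $\omega_S\cong\cO_S$, it is slc at $x$, and $x$ is not one of its lc centers. Such a point is du Val, double normal crossing, or a pinch point \cite[Theorem 4.21]{KSB88}. These are hypersurface singularities, so Lemma \ref{lem:purity} gives a contradiction.

Thus $S\sim4L$ is Cartier along its own support, and so $K_X\sim-S$ is Cartier. A pair in $\osM^{\K}_c$ either lies on $\bP^3$ or degenerates to a critical pair, and being Gorenstein is an open condition.
\end{proof}

\section{Gorenstein degenerations of $\bP^3$ and their K3 surfaces}\label{sec:four}

Let $\cZ$ be the reduced closure of the open point $[\bP^3]$ in the stack of Gorenstein canonical Fano threefolds. Let $\cP\to\cZ$ be the $\bP^{34}$-bundle of anticanonical divisors. It is integral, and its points are pairs. By Theorem \ref{thm:gor}, $\osM^{\K}_c$ is the open substack of $c$-semistable pairs in $\cP$, since both are reduced and have the same families over reduced bases.

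Let $\cP^\circ\subset\cP$ be the open substack of \emph{du Val pairs}, those for which $S$ has du Val singularities. A general anticanonical divisor on a Gorenstein canonical Fano threefold is a K3 surface with du Val singularities (Reid \cite{Rei83}; see also \cite[Theorem 5.1]{Kaw00}). So $\cP^\circ\to\cZ$ is smooth and surjective.

\subsection{Construction}\label{sec:construction}
Let $q(x)$ be a quadric of rank $4$ or $3$, and let $\deg z=2$. The family
\begin{equation}\label{eq:famh}
\bC[t][x_0,\dots,x_3,z]/(tz-q)
\end{equation}
degenerates $\bP^3$ to the cone $\Proj\bC[x,z]/(q)$. In rank $3$ this cone is $\bP(1,1,2,4)$. In rank $4$ we call it $X_h$, and the family degenerates $2Q$ to $S_h=(z^2=0)$.

The covariants of a binary cubic are generated by the cubic $e$, its Hessian $y$, the Jacobian $z$ of $e$ and $y$, and the discriminant $w$. Their degrees and orders $(k,n)$ are $(1,3)$, $(2,2)$, $(3,3)$, $(4,0)$. After rescaling, Cayley's syzygy \cite{GY03} presents the ring of covariants as
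\[
\Cov=\bC[e,y,z,w]/(z^2-y^3-e^2w).
\]
Put $V_n=\bC[u,v]_n$ and define
\[
R_u=\bigoplus_{k,n}\Cov_{k,n}\otimes V_n\subset\Cov[u,v],\qquad X_u=\Proj R_u,\qquad S_u=(w=0),
\]
where $R_u$ is graded by $k$. As an $\mathrm{SL}_2$-module, $R_u$ is the polynomial ring on the space of binary cubics. In that ring, the product of elements $f,f'$ of orders $n,n'$ has components $(ff')_j$ of order $n+n'-2j$, for $j\ge0$. A check on highest weight vectors shows that $(ff')_0$ is the product in $R_u$. So the multiplication
\begin{equation}\label{eq:famu}
f*f'=\sum_jt^j(ff')_j
\end{equation}
on $R_u\otimes\bC[t]$ defines a test configuration from $\bP^3$ to $X_u$. The discriminant cuts out $T$, which therefore degenerates to $S_u$.

\begin{lem}\label{lem:exist}
The threefolds $X_h$, $\bP(1,1,2,4)$ and $X_u$ belong to $\cZ$. Every K3 surface $(S,L)$ of degree four is an anticanonical divisor on one of them or on $\bP^3$, with $-K_X|_S=4L$.
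\end{lem}

\begin{proof}
Each of the three rings $R$ has rational singularities, and $\omega_R\cong R(-4)$. For $\bC[x,z]/(q)$ this is clear. The ring $\Cov$ has cDV singularities, and $R_u$ is the ring of invariants of a $\bG_m$-action on $\Cov[u,v]$. So $R_u$ has rational singularities \cite{Bou87}. The action is free with closed orbits outside the loci $u=v=0$ and $e=y=z=0$, which have codimension two. Hence $\omega_{R_u}$ is generated by the residue of the invariant form
\begin{equation}\label{eq:form}
du\,dv\,de\,dy\,dz\,dw/(z^2-y^3-e^2w),
\end{equation}
which has degree $4$. In each case $R_4$ has no base points, so $\Proj R$ is a Gorenstein canonical Fano threefold. It is smoothed by \eqref{eq:famh} or \eqref{eq:famu}. The hyperelliptic surfaces are the divisors $z^2=g$, and the unigonal surfaces are the divisors $w=Ae^2y+Be^4$.
\end{proof}

Each of the three threefolds has a \emph{vertex}, where the only nonvanishing generator is $z$ (for the cones) or $w$ (for $X_u$). All sections of odd degree vanish there, so $\cO(1)$ is not Cartier at the vertex.

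\subsection{Classification}
On a du Val pair, $X$ is smooth along the smooth locus of $S$. By Lemma \ref{lem:purity}, $L$ is Cartier along $S$, and $(S,L|_S)$ is a K3 surface of degree four.

\begin{lem}\label{lem:lift}
Let $(X,S)$ be a du Val pair. Let $D$ be a Weil divisor that is Cartier along $S$, with $(S-D)|_S$ ample. Then $H^0(X,D)\to H^0(S,D|_S)$ is bijective.
\end{lem}

\begin{proof}
Let $i=0,1$. We have $H^i(X,D-nS)=0$ for $n\gg0$, because $\cO_X(D)$ has depth at least two. We have $H^i(S,(D-nS)|_S)=0$ for $n\ge1$ by Kodaira vanishing. Descending induction gives $H^i(X,D-S)=0$.
\end{proof}

In particular the class of $L$ depends only on $X\in\cZ$. Indeed, the difference of two choices is trivial on $S$, since $\Pic S$ is torsion free. So it has a section that does not vanish on the ample divisor $S$, and it is trivial.

\begin{prop}\label{prop:classify}
A du Val pair $(X,S)$ is determined by $(S,L|_S)$. It is the pair given by Lemma \ref{lem:exist}, and $R(X,L)$ is the ring used there. Thus the points of $\cZ$ are $\bP^3$, $X_h$, $\bP(1,1,2,4)$ and $X_u$.
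\end{prop}

\begin{proof}
Put $R=R(X,L)$ and let $s\in R_4$ define $S$. By Lemma \ref{lem:L} we have $R/(s)=R(S,L)$. In particular the two rings agree in degrees at most $3$. In the quartic and hyperelliptic cases the generators therefore lift to $R$, and they satisfy
\[
f=\theta s,\qquad\text{respectively}\qquad q=0,\quad z^2-g=\theta s,
\]
for some $\theta\in\bC$.

In the unigonal case, $R_1$ satisfies the quadratic equations of the twisted cubic. Hence $R_1=e\cdot\bC[u,v]_3$, where $u,v$ span a pencil without fixed part in a Weil divisor class $E$ on $X$, and $e\in H^0(X,L-3E)$. At a point of $S\setminus\Sigma$, one of $eu^3,ev^3$ generates $\cO_X(L)$. At a point of $\Sigma$, the threefold is smooth and $e(u,v)^3$ restricts to the ideal of the smooth curve $\Sigma$. So $u$ or $v$ is nonzero there too. Thus $E$ is Cartier along $S$, and $u,v,e$ restrict to the sections of Section \ref{sec:K3}. By Lemma \ref{lem:lift}, the sections $y,z$ lift to $X$, and $H^0(X,2L-6E)=H^0(S,2\Sigma)=\bC e^2$. Therefore
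\[
z^2-y^3-Ae^4y-Be^6=\theta e^2s
\]
for some $\theta\in\bC$.

In all three cases $\theta\ne0$. Otherwise the lifts would embed $R(S,L)$ in $R$, and the rationally connected variety $X$ \cite{Zha06} would dominate a K3 surface. Rescale $s$ so that $\theta=1$, and in the unigonal case put $w=s+Ae^2y+Be^4$. We obtain a homomorphism to $R$ from $\bC[x]$, $\bC[x,z]/(q)$ or $R_u$. It is onto modulo $s$ and its image contains $s$, so it is onto. The Hilbert functions agree, so it is an isomorphism.
\end{proof}

It follows that neither a du Val pair nor a critical pair has $S$ passing through the vertex.

\subsection{Smoothness}
The next lemma is a standard $\alpha$-invariant argument; compare \cite{OS15}.

\begin{lem}\label{lem:stable}
A du Val pair is $c$-stable for $c$ close to $1$, and hence for all $c\in(c^-,1)$.
\end{lem}

\begin{proof}
Write an effective divisor $D\sim_{\bQ}-K_X$ as $aS+D'$, with $S\not\subset\mathrm{Supp}\,D'$. Then $a\le1$. The $\alpha$-invariants of $X$ and of $(S,-K_X|_S)$ are positive. So there is $\delta>0$, independent of $D$, such that $(X,\delta D')$ and $(S,\delta D'|_S)$ are klt. By inversion of adjunction $(X,S+\delta D')$ is lc. If $1-c\le\delta$, then $cS+(1-c)D\le S+\delta D'$, so $\alpha(X,cS)\ge1$. Tian's criterion, that $\alpha>\frac34$ implies K-stability \cite{OS15}, gives the first claim. The second holds because $\beta_c$ is affine in $c$.
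\end{proof}

\begin{thm}\label{thm:smooth}
The map $\cP^\circ\to\cF$ sending $(X,S)$ to $(S,L|_S)$ is an isomorphism. The stacks $\cZ$, $\cP$ and $\osM^{\K}_c$ are smooth and irreducible, and $\ofM^{\K}_c$ is a normal variety.
\end{thm}

\begin{proof}
The map is defined in families. Indeed, $-K_X|_S$ is divisible by $4$ on each fiber, so by the Kummer sequence and proper base change it has a fourth root \'etale locally on the base. The class of this root is unique.

The map is bijective on isomorphism classes by Lemma \ref{lem:exist} and Proposition \ref{prop:classify}. An automorphism of $X$ that is trivial on $S$ lifts to an automorphism of $R$ that is trivial on $R/(s)$, and hence on $R_{\le3}$. The relations above show that $R_{\le3}$ generates the fraction field of $R$, so the automorphism is the identity. Thus the map is representable. It is separated and of finite type by Lemma \ref{lem:stable} and Theorem \ref{thm:Kmod}. It is an isomorphism over the quartics. Since $\cP^\circ$ is integral and $\cF$ is normal, Zariski's main theorem on an \'etale chart of $\cF$ shows that it is an isomorphism.

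So $\cP^\circ$ is smooth. As $\cP^\circ\to\cZ$ is smooth and surjective, $\cZ$ is smooth, and the rest follows.
\end{proof}

Consequently $\cZ\setminus[\bP^3]$ is the disjoint union of two closed prime divisors,
\[
\cH_h=\{X_h,\bP(1,1,2,4)\}\qquad\text{and}\qquad\cH_u=\{X_u\},
\]
and $\bP(1,1,2,4)$ has codimension at least two in $\cZ$. We use the same symbols for the preimages of these divisors in $\cP$.

\section{Location of the walls}\label{sec:walls}

Let $(X,S)\in\cP$, and let $s\in R=R(X,L)$ define $S$. A $\bG_m$-action on $X$ gives a second grading $\xi$ of $R$, by rational \emph{weights}. It degenerates $s$ to its part of least weight $\sigma$. Let $\kappa$ be the weight of the generator of $\omega_R\cong R(-4)$. Let $\mu=\mu(R)$ be the limit of $\frac1k$ times the average weight on $R_k$. Up to a common shift, $\kappa$, $\sigma$ and $4\mu$ are $A_X(v)$, $v(S)$ and $S_X(v)$ for the valuation $v$ of $\xi$. So the Futaki invariant is
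\begin{equation}\label{eq:beta}
\beta_c(\xi)=\kappa-c\sigma-4(1-c)\mu .
\end{equation}
The Futaki invariant of a special test configuration is that of the grading it induces on the central fiber.

To compute $\mu$, let $R'$ be a graded ring of dimension $n$ with weights, and let $f$ be a nonzerodivisor of degree $d$ and weight $b$. Comparing leading terms in $0\to R'(-d)\to R'\to R'/(f)\to0$ gives
\begin{equation}\label{eq:mu}
n\,\mu(R')=(n-1)\,\mu(R'/(f))+b/d .
\end{equation}

\subsection{The threefolds $X_h$ and $X_u$}
Let $*$ stand for $h$ or $u$, and put $c_h=\frac13$, $c_u=\frac9{13}$. The test configuration \eqref{eq:famh} induces the grading $\xi_h$ in which the $x_i$ have weight $0$ and $z$ has weight $1$. The test configuration \eqref{eq:famu} induces the grading $\xi_u$ by $(3k-n)/2$, in which $e,y,z,w$ have weights $0,2,3,6$.

\begin{prop}\label{prop:hu}
On $(X_h,S_h)$ and $(X_u,S_u)$ we have
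\[
\beta_c(\xi_h)=\frac{1-3c}2,\qquad\beta_c(\xi_u)=\frac{9-13c}4 .
\]
A pair on $X_*$ can be critical only at $c_*$.
\end{prop}

\begin{proof}
For $\xi_h$ we have $\kappa=1$ and $\sigma=2$, and $4\mu=\frac12$ by \eqref{eq:mu}. For $\xi_u$ we have $\sigma=6$, and $\kappa=5$ by \eqref{eq:form}. In degree $k$, the ring $R_u/(w)$ has the weights $m=0,2,3,\dots,k$, with multiplicities $3k-2m+1$. Hence
\[
\mu(R_u/(w))=\frac{\int_0^1x(3-2x)\,dx}{\int_0^1(3-2x)\,dx}=\frac5{12},\qquad4\mu(R_u)=3\cdot\frac5{12}+\frac64=\frac{11}4 .
\]
The two formulas follow from \eqref{eq:beta}.

Let $G$ be the identity component of the group of graded automorphisms of $R$. It fixes the vertex, because $L$ has only finitely many non-Cartier points. If $\xi$ preserves a divisor $S$ missing the vertex, then $\sigma$ is the weight on the fiber of $4L$ at the vertex. So on all such pairs, $\beta_c$ is given by one real linear combination of characters of $G$, which vanishes on the grading by degree.

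A character of $G$ is determined by its restriction to the connected center of a Levi subgroup. Choose a Levi subgroup containing $\mathrm{SO}_4$ (for $X_h$) or $\mathrm{SL}_2$ (for $X_u$). By Schur's lemma its center rescales $x$ and $z$ in the first case. In the second it rescales $e,y,z,w$ compatibly with the syzygy. Either way it lies in the two-dimensional torus spanned by the degree and $\xi_*$. Hence $\beta_c(\xi)=a\,\beta_c(\xi_*)$ with $a$ independent of $c$, which proves the last claim.
\end{proof}

\subsection{Newton polygons on $\bP(1,1,2,4)$}\label{sec:newton}
Let $u,v,y,z$ be coordinates on $X=\bP(1,1,2,4)$, so that $L=\cO(2)$. After completing the square, a divisor $S$ missing the vertex has the equation $z^2=g(u,v,y)$ with $\deg g=8$. Represent a monomial $u^av^by^j$ of degree $8$ by the point $(i,j)$, where $i=(a-b)/2$. These are the lattice points of the triangle
\[
j\ge0,\qquad|i|+j\le4 .
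\]
Let $\Newt(g)$ be the convex hull of the monomials of $g$.

Give $u,v,y,z$ the weights $\frac\alpha2,-\frac\alpha2,\gamma,\frac\sigma2$, so that $(i,j)$ has weight $\alpha i+\gamma j$. Every diagonal grading has this form after adding a multiple of the degree. We have $\kappa=\gamma+\frac\sigma2$ and $4\mu=\gamma+\frac\sigma4$. So \eqref{eq:beta} gives
\begin{equation}\label{eq:betacone}
4\beta_c=4c\gamma-(3c-1)\sigma\qquad\text{whenever }\alpha i+\gamma j\ge\sigma\text{ on }\Newt(g).
\end{equation}
Suppose that $(X,S)$ is $c$-semistable. The choice $(\alpha,\gamma,\sigma)=(0,-1,-4)$ gives $c\ge\frac12$. Put
\[
\eta(c)=\frac{4c}{3c-1},
\]
which decreases from $4$ to $2$ on $[\frac12,1]$. Then $\beta_c$ is a positive multiple of $\eta(c)\gamma-\sigma$. So no line separates $(0,\eta(c))$ from $\Newt(g)$, that is,
\begin{equation}\label{eq:inpolygon}
(0,\eta(c))\in\Newt(g)\quad\text{in every coordinate system}.
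\end{equation}

\begin{prop}\label{prop:seven}
There is a pair on $\bP(1,1,2,4)$ that is critical at $c$ if and only if $c$ is one of $\frac12,\frac35,\frac23,\frac57,\frac34,\frac79,\frac9{11}$.
\end{prop}

\begin{proof}
Let $(X,S)$ be critical at $c$, and put $\eta=\eta(c)>2$. Choose eigenvectors of the action as coordinates; completing the square preserves this choice. Then $\alpha i+\gamma j=\sigma$ on $\Newt(g)$. By \eqref{eq:betacone} we have $(\gamma,\sigma)\ne(0,0)$ and $\sigma=\eta\gamma$, so $\gamma\neq0$. Thus $\Newt(g)$ is a lattice point or a nonvertical lattice segment, and it contains $(0,\eta)$.

If $\eta$ is not $3$ or $4$, the ends of the segment lie on opposite sides of the vertical axis, and one of them has $j\ge3$. Up to symmetry this end is $(1,3)$. The other end is $(-m,j)$ with $m\ge1$ and $m+j\le4$, and $\eta=(3m+j)/(m+1)$. The possibilities with $\eta>2$ are the following.
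\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccccc}
(m,j)&&&(2,2)&(1,2),\,(3,1)&(4,0)&(2,1)&(3,0)\\\hline
\eta&4&3&\frac83&\frac52&\frac{12}5&\frac73&\frac94\\
c=\frac{\eta}{3\eta-4}&\frac12&\frac35&\frac23&\frac57&\frac34&\frac79&\frac9{11}
\end{array}
\]

Conversely, fix $\eta$ in the table, and let $\ell$ be the line through $(0,\eta)$ and $(1,3)$. Let $g$ be a general combination of the monomials on or below $\ell$, and let $S=(z^2=g)$. We show that this pair has $\eta(c^-)=\eta$, and that it degenerates to a critical pair on $X$.

The polygon $\Newt(g)$ contains $(0,\eta)$ and $(\pm3,0)$, so $(0,2)$ is an interior point. Hence $uvyz$ is interior to the Newton polytope of $z^2-g$. This means that every toric divisor over $X$ has positive log discrepancy for $(X,S)$. By Bertini's theorem $(X,S)$ has a toric log resolution, so it is plt and $S$ is du Val. By Lemma \ref{lem:stable} the number $c^-$ is defined, and \eqref{eq:inpolygon} gives $\eta(c^-)\le\eta$.

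Corollary \ref{cor:critical} gives a test configuration with $\beta_{c^--\epsilon}<0=\beta_{c^-}$ and critical central fiber $(X_0,S_0)$. The threefold $X_0$ lies in $\cH_h$ and has nonisolated singularities, so $X_0\cong X$. Apply the proof of Lemma \ref{lem:L} to the closure of $\cO_X(1)$. Its section ring is flat over $\bC[t]$, with central fiber $\bC[u,v,y,z]$. Lifting eigenvector generators shows that the test configuration is given by weights on some coordinates of $X$. The initial form of $s$ contains $z^2$, since $S_0$ misses the vertex. So \eqref{eq:betacone} applies in these coordinates, and it gives $\sigma=\eta(c^-)\gamma$ and $\gamma<0$. In these coordinates, then, $\Newt(g)$ contains no point $(0,j)$ with $j>\eta(c^-)$.

It now suffices to find, in every coordinate system, a point $(0,j)\in\Newt(g)$ with $j\ge\eta$. If $\eta=4$, the monomial $y^4$ always occurs. Otherwise $g=y^3f_2(u,v)+\cdots$ with $f_2\ne0$. We have $(0,3)\in\Newt(g)$ unless $f_2$ is a multiple of the square of a coordinate. For $\eta=3$ this never happens, as $f_2$ is general. For $\eta<3$ we have $f_2=u^2$. Up to scaling and symmetry, we only need to consider the substitutions
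\[
v\mapsto v+au,\qquad y\mapsto y+(\text{a quadratic form in }u,v).
\]
The new monomials that they create differ from old ones by sums of the vectors $(1,0)$, $(0,-1)$ and $(\pm1,-1)$. The slope $3-\eta$ of $\ell$ lies in $(0,1)$, so these monomials are strictly below $\ell$. The terms on $\ell$ are unchanged, and $(0,\eta)$ stays in $\Newt(g)$.
\end{proof}

\subsection{The first chamber and the list of walls}
By Corollary \ref{cor:critical}, the walls are the coefficients at which some pair is critical. We have found seven of them, and the only other candidates are $c_h$ and $c_u$. The next proof is the usual Paul--Tian argument; compare \cite{ADL24}.

\begin{prop}\label{prop:GIT}
For $c<\frac13$ we have $\osM^{\K}_c\cong\osM^{\GIT}$.
\end{prop}

\begin{proof}
There is no wall below $\frac13$, so every pair in $\osM^{\K}_c$ has $c^-=0$ and lies on $\bP^3$. Thus $\osM^{\K}_c$ is open in $[\,|\cO_{\bP^3}(4)|/\mathrm{PGL}_4]$. For weights on the $x_i$ with sum zero, \eqref{eq:beta} gives $\beta_c=-c\sigma$, which is $c$ times the Hilbert--Mumford weight. So K-semistable quartics are GIT semistable, and K-polystable quartics are GIT polystable. The morphism $\ofM^{\K}_c\to\ofM^{\GIT}$ is proper and dominant, hence onto. Therefore every GIT polystable quartic is $c$-semistable. By openness, so is every GIT semistable quartic.
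\end{proof}

\begin{prop}\label{prop:two}
Let $*\in\{h,u\}$.
\begin{enumerate}
\item The pair $(X_*,S_*)$ is $c_*$-semistable, so it defines a point $p_*\in\ofM^{\K}_{c_*}$.
\item No pair in $\cH_*$ is $c$-semistable for $c<c_*$, and every du Val pair on $X_*$ has $c^-=c_*$. In particular $c_*$ is a wall.
\item Every pair in $\osM^{\K}_{c_*}\setminus\osM^{\K}_{c_*\pm\epsilon}$ maps to $p_*$. In particular $\cH_*\cap\osM^{\K}_{c_*}$ does.
\end{enumerate}
\end{prop}

\begin{proof}
The unique monomial of largest $\xi_*$-weight in $R_4$ is $z^2$, respectively $w$. So $-\xi_*$ degenerates any divisor missing the vertex to $S_*$, with $\beta_{c_*}=0$.

Let a pair on $X_u$ be semistable for some coefficient; du Val pairs are examples. At $c^-$ it degenerates to a critical pair, which lies on $X_u$ because $\cH_u$ is closed. So $c^-=c_u$ by Proposition \ref{prop:hu}. The critical pair degenerates to $(X_u,S_u)$ with $\beta_{c_u}=0$. This proves (1) and (2) for $u$.

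The quartic $2Q$ is GIT semistable, so $(\bP^3,2Q)$ is $c$-semistable for all $c\le\frac13$. It degenerates to $(X_h,S_h)$ with $\beta_{1/3}=0$, which proves (1) for $h$. By openness, du Val pairs on $X_h$ are $\frac13$-semistable. With Proposition \ref{prop:GIT} this proves (2) for $h$.

A pair as in (3) degenerates to one that is critical at $c_*$. The latter lies on $X_*$ by Propositions \ref{prop:hu} and \ref{prop:seven}, and so degenerates to $(X_*,S_*)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The CM line bundle}
Let $\cU_c\subset\cP^\circ\cong\cF$ be the open substack of du Val pairs with $c^-<c$. These pairs are $c$-stable. So the coarse space $U_c$ is open both in $\sF$ and in $\ofM^{\K}_c$.

\begin{lem}\label{lem:big}
The divisorial components of $\sF\setminus U_c$ are the $H_*$ with $c\le c_*$. The subset $U_c\subset\ofM^{\K}_c$ is big. If $c\ne c_h,c_u$, then $\cU_c\subset\osM^{\K}_c$ is also big.
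\end{lem}

\begin{proof}
The substack $\cP^\circ\subset\cP$ is big, because it meets every fiber over $\cZ$ and a general singular quartic is nodal. Hence, outside codimension two, $\cP$ consists of du Val pairs on $\bP^3$, $X_h$ and $X_u$. These have $c^-=0$, $c_h$ and $c_u$ respectively. This gives the first and last claims. It also shows that the only possible divisor in $\osM^{\K}_c\setminus\cU_c$ is $\cH_*$, when $c=c_*$, and this maps to a point. A prime divisor of the normal variety $\ofM^{\K}_c$ is generically Cartier, so it is dominated by a divisor of the stack. Therefore it meets $U_c$.
\end{proof}

Through $U_c$ we regard $\lambda$, $H_h$, $H_u$ and
\[
D_t=t\lambda+(1-t)\Delta^{\K}
\]
as $\bQ$-divisor classes on every $\ofM^{\K}_c$. The divisors $H_h$ and $H_u$ stay disjoint there, since they lie in the images of disjoint closed substacks.

\begin{prop}\label{prop:CM}
On $\cZ$ we have $\lambda_0\sim_{\bQ}\frac12\cH_h+\frac94\cH_u$. Hence $\lambda_c$ descends to $D_c$, and $D_c$ is ample on $\ofM^{\K}_c$.
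\end{prop}

\begin{proof}
The stack $\cZ$ is smooth, and its open point $B\mathrm{PGL}_4$ has trivial Picard group. So $\lambda_0\sim_{\bQ}b_h\cH_h+b_u\cH_u$ for some rational $b_h,b_u$. The compactified test configurations \eqref{eq:famh} and \eqref{eq:famu} give maps $\bP^1\to\cZ$ that leave the open point only at $t=0$.

We claim that they meet $\cH_*$ transversally. Choosing a du Val divisor lifts each map to $\cF$ near $t=0$. There the spaces $R_k=H^0(S,kL)$, for $k\le3$, locally form vector bundles. The multiplication $R_1\otimes R_1\to R_2$ has rank $9$ on $\cH_h$, and along \eqref{eq:famh} its cokernel is $\bC[t]/(t)$. The multiplication $R_1\otimes R_2\to R_3$ has rank $16$ on $\cH_u$, with cokernel $zV_3$. Since $z$ is the Jacobian of $e$ and $y$, the component $j=1$ of \eqref{eq:famu} maps $eV_3\otimes yV_2$ onto $zV_3$. So along \eqref{eq:famu} the cokernel is $(\bC[t]/(t))^4$. In both cases some minor vanishes on $\cH_*$ and has a simple zero on our curve. This proves the claim.

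Taking degrees gives $b_*=\beta_0(\xi_*)$. So $b_h=\frac12$ and $b_u=\frac94$ by Proposition \ref{prop:hu}. Finally $H_*$ pulls back to $2\cH_*$ on $\cF$, so $\lambda_0|_{\cF}$ descends to $\Delta^{\K}$.
\end{proof}

If $c$ is not a wall, then $D_t$ is ample on $\ofM^{\K}_c$ for all $t$ near $c$. Hence $\lambda$ and $\Delta^{\K}$ are $\bQ$-Cartier there, and by disjointness so are $H_h$ and $H_u$. If $c$ is a wall, then on $\ofM^{\K}_{c\pm\epsilon}$ the class $D_c$ is pulled back by $\phi^\pm$, while $D_{c\pm\epsilon}$ is ample. Since $D_t/t=\lambda+(\frac1t-1)\Delta^{\K}$, we see that
\begin{equation}\label{eq:relample}
\Delta^{\K}\text{ is $\phi^-$-ample and }-\Delta^{\K}\text{ is $\phi^+$-ample.}
\end{equation}

\subsection{Contractions, flips and section rings}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Proposition \ref{prop:GIT}.

(4) The list of walls follows from Propositions \ref{prop:hu}, \ref{prop:seven} and \ref{prop:two}.

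Let $c=c_*$. By Proposition \ref{prop:two}(3), both $\phi^\pm$ are isomorphisms away from $p_*$, and $\phi^+(H_*)=p_*$. The fibers over $p_*$ miss the other one of $H_h,H_u$, by disjointness. On $\ofM^{\K}_{c-\epsilon}$ the divisor $H_*$ is absent, so the fiber of $\phi^-$ misses the support of $\Delta^{\K}$. By \eqref{eq:relample} it is finite, and by normality $\phi^-$ is an isomorphism. On $\ofM^{\K}_{c+\epsilon}$, every contracted curve is negative on $H_*$ by \eqref{eq:relample}. So the exceptional locus of $\phi^+$ is exactly $H_*$. The pair $(\bP^3,2Q)$, respectively $(\bP^3,T)$, degenerates to $(X_*,S_*)$. It is therefore semistable at $c_*$, and hence on $[0,c_*]$, and it represents the point $(\phi^-)^{-1}(p_*)$.

Let $c$ be one of the other seven walls. By Lemma \ref{lem:big}, both $\phi^\pm$ are isomorphisms in codimension one. In view of \eqref{eq:relample}, it remains to see that neither is an isomorphism. If one were, then $\lambda$ would be $\bQ$-Cartier on $\ofM^{\K}_c$. Its pullback to the smooth stack $\osM^{\K}_c$ would agree with the Hodge bundle on the big substack $\cU_c$, and so everywhere. Then every $\bG_m$ in a stabilizer would act trivially on the Hodge bundle. This fails at a critical pair.

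(2) By Lemma \ref{lem:big} and Proposition \ref{prop:CM}, the ring $R(U_c,D_c)$ is finitely generated, its $\Proj$ is $\ofM^{\K}_c$, and $\cO(1)$ is the descent of $\lambda_c$. We must show that sections extend over each $H_*$ with $c\le c_*$. At the wall $c_*$ write
\[
D_c=(\phi^+)^*D_c+bH_*\qquad\text{on }\ofM^{\K}_{c_*+\epsilon}.
\]
The pullback is defined because $\phi^-$ is an isomorphism. For a contracted curve $C$ we have $H_*\cdot C<0$ and $D_c\cdot C=(1-c/c_*)\,\Delta^{\K}\cdot C\le0$. So $b\ge0$, and
\[
R(U_{c_*+\epsilon},D_c)=R(U_{c_*},D_c).
\]
By Lemma \ref{lem:big}, this says that $R(\sF,D_c)=R(\sF\setminus H_u,D_c)$ for $c\le c_u$, and that $H_h$ may also be removed for $c\le c_h$. In all cases $R(\sF,D_c)=R(U_c,D_c)$.

(3) We argue as in \cite[Section 6.1]{ADL23}. The space $\ofM^{\K}_{1-\epsilon}$ contains $\sF$ as a big open subset, and $\lambda+\delta\Delta^{\K}$ is ample on it for all small $\delta>0$. So $\lambda$ is nef. For small $\delta$ the class $\lambda+\delta H_h$ is also nef. Indeed, on curves in $H_h$ it agrees with $\lambda+4\delta\Delta^{\K}$, and on other curves it is at least $\lambda$. Hence
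\[
2\lambda+\tfrac98\delta(H_h+H_u)=(\lambda+\delta\Delta^{\K})+(\lambda+\tfrac78\delta H_h)
\]
is ample, and $\ofM^{\K}_{1-\epsilon}\cong\widehat\sF$. On the big open subset $\sF$, the Hodge bundle agrees with the pullback of the ample automorphic bundle under the birational morphism $\widehat\sF\to\sF^*$. So they agree everywhere, and the Hodge bundle is semiample with ample model $\sF^*$.
\end{proof}

\end{document}
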